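# A quintuple distribution: inversions in the Fix-Mahonian calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foata and Han calculated the joint distribution of (exc, des, maj, fix) on the symmetric group. We add the number of inversions, so that MacMahon's four statistics and the fixed points are counted by one explicit formula. It comes from a finer identity that records crossings, nestings, and the *sets* of descents, excedances and fixed points. When inversions are replaced by crossings, the formula collapses to a one-parameter deformation of the Foata–Han series. The inversion formula extends to signed permutations with their Coxeter length.

## 1. Introduction

Write $(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i)$ and ${h\brack g}_p:=(p;p)_h/((p;p)_g(p;p)_{h-g})$. With each pair of integers $0\le g\le h$ associate the fraction

$$F(g,h;y):={h\brack g}_p\frac{y^{h-g}(1-yp^{2g})}{(yp^g;p)_{h+1}}.\tag{1.1}$$

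Let $Z_r$ be the set of sequences $(h_0,g_0,h_1,\dots,h_r,g_r,h_{r+1})$ of nonnegative integers with $h_0=h_{r+1}=0$ and $g_i\le\min(h_i,h_{i+1})$. Define $A_n(s,t,q,Y,p)$ by

$$\sum_{n\ge0}A_n(s,t,q,Y,p)\frac{u^n}{(t;q)_{n+1}}=\sum_{r\ge0}t^r\sum_{Z_r}\prod_{i=0}^r\frac{p^{h_i^2-g_i^2}F(g_i,h_{i+1};uq^i)\,F(g_i,h_i;usq^i)}{1-uYq^ip^{2g_i}}.\tag{1.2}$$

Each term is divisible by $u^{\max h_i}$, so this is a formal power series. Our first aim is to identify $A_n$ as a generating polynomial for $\mathfrak S_n$.

For $\sigma\in\mathfrak S_n$ let $\operatorname{Ligne}\sigma:=\{j:\sigma(j)>\sigma(j+1)\}$ be its ligne of route, or descent set. Its cardinality is $\operatorname{des}\sigma$ and the sum of its elements is $\operatorname{maj}\sigma$. The numbers of excedances ($\sigma(j)>j$), fixed points and inversions are denoted by exc, fix and inv. Put

$$L_j:=\#\{k<j:\sigma(k)>\sigma(j)\},\qquad R_j:=\#\{k>j:\sigma(k)<\sigma(j)\},\qquad \ell_j:=\min(L_j,R_j).$$

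The *depth* and the numbers of *nestings* and *crossings* are

$$\operatorname{dep}\sigma:=\sum_j\max(\sigma(j)-j,0),\qquad \operatorname{nest}\sigma:=\sum_j\ell_j,$$

$$\operatorname{cros}\sigma:=\#\{(j,k):j<k<\sigma(j)<\sigma(k)\ \text{ or }\ \sigma(j)<\sigma(k)\le j<k\}.$$

The last two are Corteel's statistics [Co07] evaluated at $\sigma^{-1}$. They satisfy the known relations, rechecked in Section 3,

$$\operatorname{inv}=\operatorname{dep}+\operatorname{nest},\qquad \operatorname{dep}=\operatorname{exc}+\operatorname{cros}+\operatorname{nest}.\tag{1.3}$$

For example, $\sigma=4\,8\,3\,6\,7\,1\,5\,2$ has $\operatorname{exc}=4$, $\operatorname{dep}=13$, $\operatorname{nest}=5$, $\operatorname{cros}=4$ and $\operatorname{inv}=18$.

**Theorem 1.1** (The inv-version). *For every $n\ge0$,*

$$\sum_{\sigma\in\mathfrak S_n}s^{\operatorname{exc}\sigma}t^{\operatorname{des}\sigma}q^{\operatorname{maj}\sigma}Y^{\operatorname{fix}\sigma}p^{\operatorname{inv}\sigma}=A_n(s,t,q,Y,p).$$

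Our second aim is to separate depth from nestings and to replace numbers by sets. Call a word $c=c_1\cdots c_n$ *$r$-compatible* with $\sigma$ if $r\ge c_1\ge\dots\ge c_n\ge0$ and $c_j>c_{j+1}$ for all $j\in\operatorname{Ligne}\sigma$. Let

$$w(\sigma,c):=\prod_{\sigma(j)<j}x_{c_j}\prod_{\sigma(j)=j}z_{c_j}\prod_{\sigma(j)>j}y_{c_j},$$

$$K(g,h;y):=y^{h-g}(1-yd^g\nu^g)\sum_{k\ge0}{h-g+k\brack k}_d{h+k\brack g}_\nu(yd^g)^k.\tag{1.4}$$

**Theorem 1.2** (The set-valued version). *For every $r\ge0$,*

$$\sum_{(\sigma,c)}d^{\operatorname{dep}\sigma}\nu^{\operatorname{nest}\sigma}w(\sigma,c)=\sum_{Z_r}\prod_{i=0}^r\frac{d^{h_i^2-g_i^2}K(g_i,h_{i+1};x_i)\,K(g_i,h_i;y_i)}{1-z_i(d\nu)^{g_i}},\tag{1.5}$$

*where $\sigma$ runs over the permutations of all orders and $c$ over the words $r$-compatible with $\sigma$.*

The monomial $w(\sigma,c)$ determines $c$ and the sets of excedances and fixed points (see Proposition 3.2). By inclusion–exclusion, (1.5) therefore gives the joint distribution of these two sets with Ligne, inv, dep, cros and nest.

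When crossings take the place of inversions, the multiple sum reduces to a single one.

**Theorem 1.3** (The cros-version). *As formal power series in $s,t,u$,*

$$\begin{aligned}&\sum_{n\ge0}\frac{u^n}{(t;q)_{n+1}}\sum_{\sigma\in\mathfrak S_n}s^{\operatorname{exc}\sigma}t^{\operatorname{des}\sigma}q^{\operatorname{maj}\sigma}Y^{\operatorname{fix}\sigma}p^{\operatorname{cros}\sigma}\\&\qquad=\sum_{r\ge0}\frac{t^r}{(uY;q)_{r+1}}\sum_{k\ge0}\frac{(sq)^k(1-sqp^{-2k-2})}{p^{k(k+1)}}\,\frac{\prod_{j=1}^{k+1}(usqp^{-j};q)_r}{\prod_{j=1}^{k}(up^j;q)_r}.\end{aligned}\tag{1.6}$$

Finally, let $B_n$ be the group of signed permutations $\beta=\beta(1)\cdots\beta(n)$. Define exc and fix as before, and let neg count the negative letters. Descents are taken in the natural order at the positions $0,\dots,n-1$, with $\beta(0):=0$. The Coxeter length is [BjBr05, §8.1]

$$\ell_B\,\beta=\#\{j<k:\beta(j)>\beta(k)\}+\#\{j\le k:\beta(j)+\beta(k)<0\}\qquad(1\le j,k\le n).$$

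Let $Z_r^B$ be defined like $Z_r$, with the condition $h_{r+1}=0$ replaced by $h_{r+1}=g_r$.

**Theorem 1.4** (The signed version). *We have*

$$\begin{aligned}&\sum_{n\ge0}\frac{u^n}{(t;q)_{n+1}}\sum_{\beta\in B_n}s^{\operatorname{exc}\beta}t^{\operatorname{des}\beta}q^{\operatorname{maj}\beta}Y^{\operatorname{fix}\beta}p^{\ell_B\beta}v^{\operatorname{neg}\beta}\\&\qquad=\sum_{r\ge0}t^r\sum_{Z_r^B}v^{g_r}p^{\binom{g_r+1}2}\prod_{i=0}^r\frac{p^{h_i^2-g_i^2}F(g_i,h_i;usq^i)}{1-uYq^ip^{2g_i}}\prod_{i=0}^{r-1}F(g_i,h_{i+1};uq^i).\end{aligned}$$

Several specializations are known. At $p=1$ the sum over $k$ in (1.6) is geometric, and we get

$$\sum_{n\ge0}A_n(s,t,q,Y,1)\frac{u^n}{(t;q)_{n+1}}=\sum_{r\ge0}t^r\frac{(1-sq)(u;q)_r(usq;q)_r}{((u;q)_r-sq(usq;q)_r)(uY;q)_{r+1}}.$$

This is Theorem 1.1 of Foata and Han [FoHa08], which our proofs do not use. It contains the distributions found by Gessel and Reutenauer [GeRe93] ($s=1$) and by Shareshian and Wachs ($t=1$). It has since been refined by cycle type [ShWa10], by letter values in words [FoHa07] and by colors [Hy12]. None of these refinements involves inv.

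The polynomials $A_n(1,t,q,1,p)$ were calculated by Garsia and Gessel [GaGe79], and the case $s=Y=1$ of Theorem 1.4 goes back to Reiner [Re93] and Biagioli and Zeng [BiZe11]. The polynomials $A_n(s,1,1,Y,p)$ are known through a continued fraction [CSZ97, El18], that is, as a sum over lattice paths. A sum over heights, as in (1.2), is thus the form to be expected. Recently Zeng [Ze26] has followed (des, maj, inv) under the insertion of fixed points into one given permutation. To our knowledge, no formula for the joint distribution of (exc, des, maj, inv) has appeared, with or without fix.

The pair (exc, cros) is counted by the $q$-Eulerian numbers of Williams [Wi05, Co07]. Liao and Zhu [LiZh26] have graded the Eulerian quasisymmetric functions by crossings, or equivalently by affine length, and expressed the result through Theta operators. Zhu [Zh26] realizes these functions as graded Frobenius characteristics and gives a closed formula for them. Theorem 1.3 may well be deducible from their work, so we claim only its explicit form and the proof given here. Theorem 1.2 goes beyond that setting by keeping the nestings, which is what gives access to inv.

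We do not obtain the further refinements by cycle type or by the inverse statistics (ides, imaj), and we have no counterpart of the pix-version of [FoHa08]. Section 7 shows that the inverse ligne of route cannot be added by any transfer matrix of polynomial size.

Section 2 evaluates a generating function for labeled paths. Section 3 recalls the Foata–Zeilberger bijection and shows how descents are read from it. Theorems 1.1 and 1.2 are proved in Section 4, and Theorems 1.3 and 1.4 in Sections 5 and 6.

## 2. A multivariable generating function for histories

A *step* goes from a height $H\ge0$ to a height $H'\ge0$. It carries a *type* in $\{-,0,+\}$ and a *label* $\ell\ge0$, subject to

$$\begin{aligned}&\text{type }+:&&H'-H\in\{0,1\},&&\ell\le H'-1;\\&\text{type }0:&&H'=H,&&\ell=H;\\&\text{type }-:&&H-H'\in\{0,1\},&&\ell\le H-1.\end{aligned}\tag{2.1}$$

Its *weight* is $d^{H'}\nu^\ell$, and it is *level* if $H'=H$. A *path* is a possibly empty sequence of consecutive steps, weighted by the product of their weights. A *history* is a path from height $0$ to height $0$.

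We single out four kinds of paths:

- a *fall* has only steps of type $-$, with nondecreasing labels;
- a *plateau* has only steps of type $0$;
- a *rise* has only steps of type $+$, with nonincreasing labels;
- a *run* is a fall, followed by a plateau, followed by a rise.

**Lemma 2.1.** *Let $g\le h$ and let $y$ mark the number of steps. The generating functions for the plateaus at height $g$, the rises from $g$ to $h$, and the falls from $h$ to $g$ are, respectively,*

$$\frac1{1-y(d\nu)^g},\qquad d^{\binom{h+1}2-\binom{g+1}2}K(g,h;y),\qquad d^{\binom h2-\binom g2}K(g,h;y).$$

*Proof.* The first formula is clear. For the second, consider a plateau at height $g$ followed by a rise from $g$ to $h$, and erase the types. What remains is a sequence of heights from $g$ to $h$ with increments $0$ or $1$, together with a nonincreasing sequence of labels in $[0,g]$.

Every such pair arises exactly once. A rise cannot begin with a level step labeled $g$, so the plateau must be the longest initial segment of level steps labeled $g$. Give type $+$ to the remaining steps. The first of them either climbs or has a label less than $g$, so it satisfies (2.1). The later ones do too, since heights do not decrease and labels do not increase.

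Heights and labels can therefore be summed independently. Suppose there are $k$ level steps, hence $h-g+k$ steps in all.

- The labels contribute ${h+k\brack g}_\nu$.
- The climbing steps contribute $d^{(g+1)+\dots+h}$.
- The heights of the level steps form an arbitrary $k$-element multiset in $[g,h]$, and contribute $d^{gk}{h-g+k\brack k}_d$.

Summing over $k$ and dividing by the series of the plateaus gives the second formula.

Reading a rise backwards and changing $+$ into $-$ gives a fall, bijectively. Each of the $h-g$ steps that are not level loses one factor $d$. This gives the third formula. ∎

**Theorem 2.2.** *Consider the sequences of runs $(\rho_r,\dots,\rho_1,\rho_0)$ whose concatenation is a history. Mark the steps of $\rho_i$ of types $-,0,+$ by $x_i,z_i,y_i$, respectively. The generating function for these sequences is the right-hand side of (1.5).*

*Proof.* Let $\rho_i$ fall from $h_{i+1}$ to $g_i$ and then rise to $h_i$. These numbers range over $Z_r$. Apply Lemma 2.1 to the three parts of each run. Since $h_0=h_{r+1}=0$, the exponents of $d$ in front of the series $K$ add up to

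$$\sum_{i=0}^r\Bigl[\binom{h_{i+1}}2-\binom{g_i}2+\binom{h_i+1}2-\binom{g_i+1}2\Bigr]=\sum_{i=0}^r(h_i^2-g_i^2).\qquad∎$$

## 3. The bijection $\phi$

For $\sigma\in\mathfrak S_n$ and $0\le j\le n$ put

$$H_j:=\#\{k\le j:\sigma(k)>j\}=\#\{k>j:\sigma(k)\le j\}.$$

Clearly $\sum_jH_j=\operatorname{dep}\sigma$. Since $R_j-L_j=\sigma(j)-j$, we have $\ell_j=L_j$ when $\sigma(j)\ge j$ and $\ell_j=R_j$ when $\sigma(j)\le j$. Summing $R_j=\ell_j+\max(\sigma(j)-j,0)$ gives the first relation in (1.3).

If $\sigma(j)>j$, the $H_j-1$ indices $k<j$ with $\sigma(k)>j$ consist of $\ell_j$ indices with $\sigma(k)>\sigma(j)$ and of the crossings $(k,j)$ of the first kind. If $\sigma(j)\le j$, the $H_j$ indices $k>j$ with $\sigma(k)\le j$ consist of $\ell_j$ indices with $\sigma(k)<\sigma(j)$ and of the crossings $(j,k)$ of the second kind. This gives the second relation.

Let $\phi(\sigma)$ be the sequence whose $j$-th step goes from $H_{j-1}$ to $H_j$, with label $\ell_j$ and with the sign of $\sigma(j)-j$ as its type. This coding is due to Foata and Zeilberger [FoZe90]; see also [CSZ97]. We include a proof because conventions vary.

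**Theorem 3.1.** *The map $\phi$ is a bijection of $\mathfrak S_n$ onto the histories with $n$ steps, and $\phi(\sigma)$ has weight $d^{\operatorname{dep}\sigma}\nu^{\operatorname{nest}\sigma}$.*

*Proof.* The difference $H_j-H_{j-1}$ equals $\chi(\sigma(j)>j)-\chi(\sigma^{-1}(j)<j)$, where $\chi$ is the truth value. The bound on a label of type $+$ was seen above. For type $-$, the index $j$ and the $\ell_j$ indices counted by $R_j$ are all counted by $H_{j-1}=\#\{k\ge j:\sigma(k)<j\}$. For type $0$ we have $L_j=H_j=H_{j-1}$. So (2.1) holds, and the weight is as stated.

After step $j$, let $U$ be the list of positions $k\le j$ with $\sigma(k)>j$, arranged by increasing $\sigma(k)$. Let $V$ be the set of values $m\le j$ with $\sigma^{-1}(m)>j$. Both have $H_j$ elements. A step of type $0$ leaves them unchanged. Any other step $j$ makes two moves, in this order.

(i) If the step is level of type $+$, or descending of type $-$, the first entry $k$ of $U$ has $\sigma(k)=j$ and is removed. Otherwise $j$ is added to $V$.

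(ii) For type $+$, the position $j$ is inserted into $U$ with $\ell_j$ entries after it. For type $-$, the value $\sigma(j)$ is the $(\ell_j+1)$-st smallest element of $V$ and is removed.

Hence the history determines $\sigma$. Conversely, start from any history. Conditions (2.1) make all the moves possible and exclude $\sigma(j)=j$ in (ii). Both $U$ and $V$ are empty at the end, so the moves define a permutation. Entries leave $U$ only from the front, so $U$ is always ordered by value. The permutation therefore has the given history. ∎

**Proposition 3.2.** *A factor of $\sigma(1)\cdots\sigma(n)$ is increasing if and only if the corresponding steps of $\phi(\sigma)$ form a run.*

*Proof.* Look at the types of steps $j$ and $j+1$.

For $(-,0)$, $(-,+)$, $(0,0)$ and $(0,+)$ we have $\sigma(j)\le j<\sigma(j+1)$. For $(+,0)$, $(+,-)$ and $(0,-)$ we have $\sigma(j)\ge\sigma(j+1)$, hence a descent.

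For the other two cases we use the classical property of inversion codes:

$$\sigma(j)<\sigma(j+1)\iff L_j\ge L_{j+1}\iff R_j\le R_{j+1}.$$

Indeed, at an ascent every index counted by $L_{j+1}$ is counted by $L_j$. At a descent, $L_{j+1}$ counts $j$ and all the indices counted by $L_j$. The argument for $R$ is symmetric. So $(+,+)$ is an ascent exactly when $\ell_j\ge\ell_{j+1}$, and $(-,-)$ is an ascent exactly when $\ell_j\le\ell_{j+1}$. ∎

For the permutation of the introduction we have $\operatorname{Ligne}\sigma=\{2,5,7\}$, and the history splits into four runs:

$$\begin{array}{c|cc|ccc|cc|c}\sigma(j)&4&8&3&6&7&1&5&2\\\hline\text{type}&+&+&0&+&+&-&-&-\\H_j&1&2&2&2&3&2&1&0\\\ell_j&0&0&2&1&1&0&1&0\end{array}$$

## 4. From histories to permutations

*Proof of Theorem 1.2.* An $r$-compatible word $c$ amounts to a factorization of $\sigma$ into $r+1$ possibly empty increasing factors, the positions $j$ with $c_j=i$ forming factor number $i$. By Theorem 3.1 and Proposition 3.2, the pairs $(\sigma,c)$ correspond bijectively, with the same weights, to the sequences of Theorem 2.2. ∎

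*Proof of Theorem 1.1.* For each $\sigma\in\mathfrak S_n$ we have the standard identity

$$\sum_{r\ge0}t^r\sum_{c\ r\text{-compatible}}q^{c_1+\dots+c_n}=\frac{t^{\operatorname{des}\sigma}q^{\operatorname{maj}\sigma}}{(t;q)_{n+1}}.\tag{4.1}$$

To see it, put $c_0:=r$ and $c_{n+1}:=0$. The differences $c_j-c_{j+1}$ $(0\le j\le n)$ are independent, at least $1$ at descents and at least $0$ elsewhere. Each unit of the $j$-th difference has weight $tq^j$.

In (1.5) take $x_i=uq^i$, $y_i=usq^i$, $z_i=uYq^i$ and $d=\nu=p$. By (1.3), $d^{\operatorname{dep}}\nu^{\operatorname{nest}}=p^{\operatorname{inv}}$. Moreover, for any $a$,

$$\sum_{k\ge0}{h-g+k\brack k}_p{h+k\brack g}_pa^k={h\brack g}_p\sum_{k\ge0}{h+k\brack k}_pa^k={h\brack g}_p\frac1{(a;p)_{h+1}}.\tag{4.2}$$

With $a=yp^g$ this shows that $K=F$. Multiply by $t^r$, sum over $r$ and apply (4.1). ∎

For example, take $r=2$ and $d=\nu=p$ in (1.5). The monomial $y_2^2x_1x_0$ comes from $(h_1,g_1,h_2)=(1,1,1)$ and $(1,1,2)$, with coefficients $p^3$ and $p^4+p^5$. These account for the permutations $2413$, $3412$ and $3421$.

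Setting $d=p$ and $\nu=0$ instead restricts Theorem 1.1 to the $321$-avoiding permutations, since these are the permutations with $\operatorname{nest}=0$.

## 5. Proof of Theorem 1.3

Put $P:=1/p$ and $S:=sq$. Gaussian coefficients are in base $p$ unless another base is shown. By (1.3), $s^{\operatorname{exc}}p^{\operatorname{cros}}=(sP)^{\operatorname{exc}}p^{\operatorname{dep}}P^{\operatorname{nest}}$. So we take $d=p$, $\nu=P$ and

$$x_i=uq^i,\qquad y_i=usq^iP,\qquad z_i=uYq^i.$$

Since ${h+k\brack g}_P=p^{-g(h-g+k)}{h+k\brack g}$, identity (4.2) gives $K(g,h;y)={h\brack g}p^{-g(h-g)}y^{h-g}/(yp;p)_h$. By Lemma 2.1, the rises marked by $yP$ and the falls marked by $x$ have generating functions

$$E_y(g,h):={h\brack g}\frac{p^{\binom{h-g}2}y^{h-g}}{(y;p)_h},\qquad N_x(h,g):={h\brack g}\frac{p^{\binom{h-g}2}x^{h-g}}{(xp;p)_h}.$$

View these as infinite triangular matrices acting on sequences, and let $T_x:=E_{Sx}N_x$.

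As $d\nu=1$, the plateaus contribute $1/(uY;q)_{r+1}$, whatever their heights. The fall of $\rho_r$ and the rise of $\rho_0$ are empty. Group the rise of $\rho_{i+1}$ with the fall of $\rho_i$. By (4.1), the coefficient of $t^r$ on the left of (1.6) is then

$$\frac{(T_{x_{r-1}}\cdots T_{x_1}T_{x_0})(0,0)}{(uY;q)_{r+1}}.\tag{5.1}$$

The entry $T_x(g,g')$ is divisible by $x^{|g-g'|}$. Modulo any power of $u$, all matrix products therefore involve only finite sums.

We now diagonalize the matrices $T_x$ simultaneously. For a sequence $f$ write $\hat f:=\sum_gf(g)(-\tau)^g$, and define $f_k$ $(k\ge0)$ by

$$\hat f_k=\frac{\prod_{j=1}^k(S-\tau p^j)}{(\tau P;P)_{k+1}}.$$

This choice is suggested by the known connection between crossings and Al-Salam–Chihara polynomials [KSZ11].

**Proposition 5.1.** *We have $T_xf_k=\theta_k(x)f_k$, where $\theta_k(x):=(SxP;P)_{k+1}/(xp;p)_k$.*

*Proof.* Put $y:=Sx$ and introduce the sequences

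$$\alpha_j(g):=(-1)^g{g+j\brack j}P^{(j+1)g},\qquad\beta_j(g):=(-1)^g{g\brack j}P^{(j+1)g},$$

where ${g\brack j}=0$ for $g<j$. Then $\hat\alpha_j=1/(\tau P;P)_{j+1}$ and $\hat\beta_j=\tau^jP^{j(j+1)}\hat\alpha_j$.

The finite $q$-binomial theorem gives

$$(N_x\beta_j)(h)=\frac{\beta_j(h)}{(xp;p)_h}\sum_m{h-j\brack m}p^{\binom m2}(-xp^{j+1})^m=\frac{\beta_j(h)}{(xp;p)_j}.\tag{5.2}$$

Next we use the summation [GaRa04, (II.5)]

$$\sum_{m\ge0}\frac{(a;p)_m\,p^{\binom m2}(-b/a)^m}{(p;p)_m(b;p)_m}=\frac{(b/a;p)_\infty}{(b;p)_\infty},$$

with $a=p^{g+j+1}$ and $b=yp^g$. It gives

$$(E_y\alpha_j)(g)=\frac{\alpha_j(g)}{(y;p)_g}\sum_{m\ge0}\frac{(p^{g+j+1};p)_m\,p^{\binom m2}(-yP^{j+1})^m}{(p;p)_m(yp^g;p)_m}=(yP;P)_{j+1}\,\alpha_j(g).\tag{5.3}$$

To relate the two families, let one numerator parameter tend to $0$ in Sears' transformation [GaRa04, (III.12)]. With $\kappa_j:=(P^{-k};P)_j(a;P)_j/(P;P)_j$, the result is

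$$\sum_{j=0}^k\frac{\kappa_jP^j}{(b;P)_j(e;P)_j}=\frac{a^k(e/a;P)_k}{(e;P)_k}\sum_{j=0}^k\frac{\kappa_jP^{\binom j2}(-bP/e)^j}{(b;P)_j(aP^{1-k}/e;P)_j}.$$

Take $a=SP^{k+2}$, $b=\tau P^2$ and $e=yP^2$. Then $(e/a;P)_k=(xp;p)_k$ and $aP^{1-k}/e=P/x$, so that

$$\frac{P^{\binom j2}(-bP/e)^j}{(P/x;P)_j}=\frac{(\tau/S)^j}{(xp;p)_j}.$$

Multiply by $p^{k(k+2)}/((1-\tau P)(1-yP))$ and compare coefficients in $\tau$. This gives an identity between sequences:

$$p^{k(k+2)}\sum_{j=0}^k\frac{\kappa_jP^j}{(yP;P)_{j+1}}\,\alpha_j=\frac1{\theta_k(x)}\sum_{j=0}^k\frac{\kappa_jS^{k-j}p^{j(j+1)}}{(xp;p)_j}\,\beta_j.\tag{5.4}$$

At $x=0$ the left-hand side equals $f_k$, by the $q$-Chu–Vandermonde sum $\sum_j\kappa_jP^j/(b;P)_j=a^k(b/a;P)_k/(b;P)_k$. Thus

$$f_k=p^{k(k+2)}\sum_j\kappa_jP^j\alpha_j=\sum_j\kappa_jS^{k-j}p^{j(j+1)}\beta_j.$$

By (5.2), the right-hand side of (5.4) is $N_xf_k/\theta_k(x)$. By (5.3), $E_y$ sends the left-hand side to $f_k$. ∎

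It remains to expand the sequence $\delta:=(1,0,0,\dots)$. Let

$$v_k:=P^{k(k+1)}(1-SP^{2k+2}),\qquad G_k:=P^{k(k+1)}\prod_{j=1}^k\frac{S-\tau p^j}{1-\tau P^j}.$$

Then $G_k-G_{k+1}=v_k\hat f_k$ and $G_0=1$. Also $G_k\to0$ as a power series in $S$ and $\tau$. Hence $\delta=\sum_kv_kf_k$, each coordinate converging as a power series in $S$.

Since $f_k(0)=S^k$, Proposition 5.1 shows that the numerator of (5.1) equals

$$\sum_{k\ge0}v_kS^k\prod_{i=0}^{r-1}\theta_k(uq^i).$$

This is the sum over $k$ in (1.6). ∎

## 6. Signed permutations and the proof of Theorem 1.4

Paths with a free initial height have been used for signed permutations in [CJK13]. Here they come from a symmetry of $\phi$.

For $\sigma\in\mathfrak S_{2n}$ let $\sigma^*(j):=2n+1-\sigma(2n+1-j)$. This operation reverses the sequence of heights and exchanges the codes $L$ and $R$, read backwards. So $\phi(\sigma^*)$ is $\phi(\sigma)$ read backwards with $+$ and $-$ exchanged. Conditions (2.1) are invariant under this reversal.

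Extend $\beta\in B_n$ by $\beta(-j):=-\beta(j)$ and number $-n<\dots<-1<1<\dots<n$ from $1$ to $2n$. This identifies $B_n$ with the permutations $\sigma=\sigma^*$. By Theorem 3.1, taking the right half of $\phi(\sigma)$ is a bijection of $B_n$ onto the paths with $n$ steps that start at any height and end at $0$.

Let $H_0,\dots,H_n$ and $\ell_1,\dots,\ell_n$ be the heights and labels of this half. Then $H_0=\operatorname{neg}\beta$, and the type of step $j$ is the sign of $\beta(j)-j$. The definition of $\ell_B$ gives $\operatorname{inv}\sigma=2\ell_B\beta-\operatorname{neg}\beta$. On the other hand, (1.3) and the symmetry give $\operatorname{inv}\sigma=H_0+2\sum_{j=1}^n(H_j+\ell_j)$. Therefore

$$\ell_B\,\beta=H_0+\sum_{j=1}^n(H_j+\ell_j).\tag{6.1}$$

Identity (4.1) remains valid for $\beta$ if compatibility also requires $c_1<r$ when $\beta(1)<0$. Now $\beta(1)<0$ means exactly that the first step has type $-$. By Proposition 3.2, the pairs $(\beta,c)$ correspond to the sequences of runs $(\rho_r,\dots,\rho_0)$ that end at height $0$ and in which the fall of $\rho_r$ is empty. Their heights range over $Z_r^B$, with $g_r=h_{r+1}=\operatorname{neg}\beta$.

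Apply Lemma 2.1 with the specialization of Section 4. The exponents of $p$ in front of the fractions $F$ now add up to

$$\sum_{i=0}^r(h_i^2-g_i^2)+\binom{g_r}2.$$

By (6.1) the initial height contributes the further factor $(vp)^{g_r}$. This proves Theorem 1.4. ∎

## 7. The inverse ligne of route

By Section 3, the generating polynomial by (exc, fix, dep, nest) of the permutations with a given ligne of route is an entry of a product of matrices of order at most $3(n+1)^2$. A state is the height, type and label of the last step read. No such description exists once $\operatorname{Iligne}\sigma:=\operatorname{Ligne}\sigma^{-1}$ is recorded too, even if all the other statistics are dropped.

**Proposition 7.1.** *Let $n=2m$. Suppose that, for all $I$ and $J$, the number of $\sigma\in\mathfrak S_n$ with $\operatorname{Ligne}\sigma=I$ and $\operatorname{Iligne}\sigma=J$ equals $\lambda X_1\cdots X_{n-1}\mu$. Here $\lambda$ and $\mu$ are fixed vectors, and $X_j$ is a complex matrix of order $D$ that depends only on $j$, $\chi(j\in I)$ and $\chi(j\in J)$. Then $D$ is at least the number of partitions of $m$.*

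*Proof.* Summing over subsets shows that the number $N(I,J)$ of permutations with $\operatorname{Ligne}\sigma\subset I$ and $\operatorname{Iligne}\sigma\subset J$ has a representation of the same kind.

For compositions $\alpha,\gamma$ of $m$, let $I$ and $J$ be the sets of proper partial sums of $(\alpha,m)$ and $(m,\gamma)$. Then $X_1\cdots X_m$ depends only on $\alpha$, and the remaining factors only on $\gamma$. So the matrix $(N(I,J))_{\alpha,\gamma}$ has rank at most $D$.

In terms of the complete symmetric functions $\mathsf h$ and the Hall scalar product [St99, §7.23],

$$N(I,J)=\langle\mathsf h_\alpha\mathsf h_m,\mathsf h_m\mathsf h_\gamma\rangle=\sum_{j=0}^m\langle\mathsf h_j^\perp\mathsf h_\alpha,\mathsf h_j^\perp\mathsf h_\gamma\rangle.$$

The right-hand side is a positive definite form on the symmetric functions of degree $m$, and these are spanned by the $\mathsf h_\alpha$. The rank is thus the number of partitions of $m$. ∎

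This concerns the two sets. It does not exclude a formula of another kind for the numerical statistics (exc, fix, des, maj, ides, imaj), and we leave that problem open.

## References

[BiZe11] R. Biagioli, J. Zeng. Enumerating wreath products via Garsia–Gessel bijections, *European J. Combin.* **32**, 2011.

[BjBr05] A. Björner, F. Brenti. *Combinatorics of Coxeter Groups*. Springer, 2005.

[CJK13] S. Corteel, M. Josuat-Vergès, J. S. Kim. Crossings of signed permutations and $q$-Eulerian numbers of type B, *Combinatorica* **33**, 2013.

[Co07] S. Corteel. Crossings and alignments of permutations, *Adv. Appl. Math.* **38**, 2007.

[CSZ97] R. J. Clarke, E. Steingrímsson, J. Zeng. New Euler–Mahonian statistics on permutations and words, *Adv. Appl. Math.* **18**, 1997.

[El18] S. Elizalde. Continued fractions for permutation statistics, arXiv:1703.08742.

[FoHa07] D. Foata, G.-N. Han. Decreases and descents in words, *Sém. Lothar. Combin.* **58**, 2007, B58a.

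[FoHa08] D. Foata, G.-N. Han. Fix-Mahonian calculus III; a quadruple distribution, *Monatsh. Math.* **154**, 2008, 177–197.

[FoZe90] D. Foata, D. Zeilberger. Denert's permutation statistic is indeed Euler–Mahonian, *Stud. Appl. Math.* **83**, 1990.

[GaGe79] A. M. Garsia, I. Gessel. Permutation statistics and partitions, *Adv. Math.* **31**, 1979.

[GaRa04] G. Gasper, M. Rahman. *Basic Hypergeometric Series*, 2nd ed. Cambridge Univ. Press, 2004.

[GeRe93] I. Gessel, C. Reutenauer. Counting permutations with given cycle structure and descent set, *J. Combin. Theory Ser. A* **64**, 1993.

[Hy12] M. Hyatt. Eulerian quasisymmetric functions for the type B Coxeter group and other wreath product groups, *Adv. Appl. Math.* **48**, 2012.

[KSZ11] A. Kasraoui, D. Stanton, J. Zeng. The combinatorics of Al-Salam–Chihara $q$-Laguerre polynomials, *Adv. Appl. Math.* **47**, 2011.

[LiZh26] H.-C. Liao, H. Zhu. Bicolored Eulerian quasisymmetric functions, affine lengths, and Theta operators, arXiv:2610.19363.

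[Re93] V. Reiner. Signed permutation statistics, *European J. Combin.* **14**, 1993.

[ShWa10] J. Shareshian, M. L. Wachs. Eulerian quasisymmetric functions, *Adv. Math.* **225**, 2010.

[St99] R. P. Stanley. *Enumerative Combinatorics*, vol. 2. Cambridge Univ. Press, 1999.

[Wi05] L. K. Williams. Enumeration of totally positive Grassmann cells, *Adv. Math.* **190**, 2005.

[Ze26] J. Zeng. Cyclotomic factorization and fixed-point insertion in colored permutation groups, arXiv:2611.05848.

[Zh26] H. Zhu. A family of algebras that connects positroids, the Theta conjecture, the Delta conjecture, and Eulerian quasisymmetric functions, arXiv:2610.21894.
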